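\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Pw}{\mathscr{P}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\hull}{\mathscr{C}}
\newcommand{\RA}{\mathcal{RA}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}[2]{\langle #1,#2\rangle}
\newcommand{\dist}{\operatorname{dist}}
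\begin{document}

\title{Universality of the Loewner Energy via Strong Subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every M\"obius-invariant energy of Jordan curves which is $C^3$ near the circle, and whose negative is strongly subadditive, is either constant or comparable to the Loewner energy, with constants independent of the curve. In particular, all non-constant such energies single out the Weil-Petersson quasicircles. Examples include the squared Hilbert-Schmidt norm of the Grunsky operator and the Willmore energy of area-minimising surfaces in hyperbolic space.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on the energies of Weil-Petersson quasicircles}

Wang \cite{W1} and Rohde-Wang \cite{RW} used the Loewner equation to attach to each Jordan curve $\gamma\subset\widehat\C$ a number $I^L(\gamma)\in[0,\infty]$, its Loewner energy. By \cite{W2}, $\pi I^L$ is the universal Liouville action of Takhtajan and Teo \cite{TT}, and we take this as the definition. If $\gamma\subset\C$, and $f$ and $g$ map the unit disc $\D$ and its exterior conformally onto the interior and the exterior of $\gamma$, with $g(\infty)=\infty$, then
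\begin{equation}\label{IL}
I^L(\gamma)=\frac1\pi\int_{\D}\left|\frac{f''}{f'}\right|^2dA+\frac1\pi\int_{\C\setminus\overline\D}\left|\frac{g''}{g'}\right|^2dA+4\log\left|\frac{f'(0)}{g'(\infty)}\right|.
\end{equation}
This energy is M\"obius invariant and vanishes only on circles. The curves of finite energy are the \emph{Weil-Petersson quasicircles}. Michelat and Wang \cite{MW} expressed $I^L$ as a renormalised energy of moving frames, and it is also a renormalised volume \cite{BBVW,Ma}. See \cite{W3} for a survey.

The same class of curves is selected by energies which differ from $I^L$ and have unrelated origins. Let us recall two of them. The \emph{Grunsky operator} is the matrix $G_\gamma=(\sqrt{mn}\,b_{mn})_{m,n\geq1}$, where $\log\frac{f(z)-f(w)}{z-w}=-\sum b_{mn}z^mw^n$. For Weil-Petersson quasicircles, we have by \cite{TT}
\begin{equation}\label{det}
I^L(\gamma)=-12\log\det(\mathrm{Id}-G_\gamma^*G_\gamma)\geq12\,\|G_\gamma\|_{\mathrm{HS}}^2.
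\end{equation}
The \emph{renormalised area} of a minimal surface $Y\subset\Hy^3=\{x_3>0\}$ with smooth asymptotic boundary $\gamma$ is, by Alexakis and Mazzeo \cite{AM},
\begin{equation}\label{RA}
\RA(Y)=\lim_{\e\to0}\left(\mathrm{Area}(Y\cap\{x_3>\e\})-\frac{\mathrm{Length}(\gamma)}{\e}\right)=-2\pi\chi(Y)-\frac12\int_Y|\mathring A|^2=-\frac12W(2Y).
\end{equation}
Here $W(2Y)=\int H^2$ is the Willmore energy of the closed surface of $\R^3$ obtained by reflecting $Y$ in $\{x_3=0\}$.

\begin{theorem}[Takhtajan-Teo \cite{TT}, Wang \cite{W2}, Bishop \cite{Bi}]
For a quasicircle $\gamma$, the following are equivalent.
\begin{enumerate}
\item[\emph{(1)}] $I^L(\gamma)<\infty$.
\item[\emph{(2)}] $G_\gamma$ is a Hilbert-Schmidt operator.
\item[\emph{(3)}] $\gamma$ bounds a minimal surface of finite renormalised area in $\Hy^3$.
\item[\emph{(4)}] The thickness of the hyperbolic convex hull of $\gamma$ is square summable.
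\item[\emph{(5)}] O'Hara's M\"obius energy $\mathrm{M\ddot ob}(\gamma)$ is finite.
\end{enumerate}
\end{theorem}

Each of these equivalences has its own proof. Bishop \cite{Bi} asked how the various quantities compare, and one of the stated motivations of \cite{MW} was to find a quantitative link between the Loewner and Willmore energies. The strongest published answers that we know are recent.

\begin{theorem}[Martino \cite{Ma}, Martino-Wang \cite{MaW}]
Let $\gamma$ be a Weil-Petersson $K$-quasicircle which bounds a properly embedded minimal surface $Y\subset\Hy^3$. Then
\begin{equation}\label{martino}
-\RA(Y)-2\pi\leq4\pi\|G_\gamma\|_{\mathrm{HS}}^2\leq\frac\pi3I^L(\gamma),
\end{equation}
and $I^L(\gamma)\leq\frac{6}{\pi^2}(\mathrm{M\ddot ob}(\gamma)-4)\leq C_K\,I^L(\gamma)$.
\end{theorem}

These inequalities come from exact formulae for the energies involved. In this article, we give a reason for the recurrence of the Weil-Petersson class that does not use any formula for the energy. It yields bounds in both directions, with no dependence on $K$.

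\subsection{Strong Subadditivity and Entanglement Entropy}

A set function $S$ is \emph{strongly subadditive} if $S(A\cup B)+S(A\cap B)\leq S(A)+S(B)$. Basic examples are the perimeter and, by Lieb and Ruskai \cite{LR}, the von Neumann entropy. In a conformal field theory in $2+1$ dimensions, the entropy of a smooth planar region with cut-off $\e$ is expected to be $c\,\mathrm{Length}(\partial\Omega)/\e-F(\Omega)+o(1)$. The term $F$ is M\"obius invariant, and $-F$ inherits strong subadditivity. In holographic theories $-F$ is a renormalised area, and the inequality follows from the cut-and-paste argument of Headrick and Takayanagi \cite{HT}.

The second variation of $F$ at the disc is the same in all theories, up to a factor \cite{FLP}. Far from the disc, $F$ depends on the theory in a complicated way. Bueno, Casini, Lasso Andino and Moreno \cite{BCLM} argued that strong subadditivity forces discs to minimise $F$. Their argument compares a region with an inscribed osculating disc, and we borrow from it the comparison principle of Lemma \ref{cp}. We will see that the same inequality determines the order of magnitude of $F(\Omega)-F(\D)$ for every Jordan domain.

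\subsection{Main Results}

Let $\J$ be the set of Jordan domains $\Omega\subset\widehat\C$ with $C^\infty$ boundary, and write $\Omega^*=\widehat\C\setminus\overline\Omega$. For a function $u$ on the circle, let $\D_u=\{re^{i\vartheta}:r<e^{u(\vartheta)}\}$.

\begin{defi}
A function $F:\J\to\R$ is an \emph{admissible energy} if it has the following properties.
\begin{enumerate}
\item[(M)] $F(\psi(\Omega))=F(\Omega)$ for all $\psi\in\mathrm{PSL}_2(\C)$.
\item[(S)] $F(A\cup B)+F(A\cap B)\geq F(A)+F(B)$ whenever the four sets belong to $\J$ and the sets $A\setminus B$ and $B\setminus A$ have disjoint closures.
\item[(R)] For some $k\geq2$, the map $u\mapsto F(\D_u)$ extends to a $C^3$ function on a neighbourhood of $0$ in $C^k(S^1)$.
\end{enumerate}
\end{defi}

For an arbitrary Jordan domain $\Omega$, let $\overline F(\Omega)$ be the infimum of $\liminf F(\Omega_n)$ over all sequences $\Omega_n\in\J$ whose oriented boundaries converge uniformly to that of $\Omega$, in suitable parametrisations.

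\begin{main}\label{A}
Let $F$ be a non-constant admissible energy. Then there is a constant $C=C(F)$ such that for all $\Omega\in\J$,
\begin{equation}\label{mainineq}
\frac1C\,I^L(\partial\Omega)\leq F(\Omega)-F(\D)\leq C\,I^L(\partial\Omega).
\end{equation}
The same inequalities hold for $\overline F$ on all Jordan domains. In particular, $\overline F(\Omega)$ is finite if and only if $\partial\Omega$ is a Weil-Petersson quasicircle.
\end{main}

\begin{rem}
\begin{enumerate}
\item[(1)] We do not assume that $F$ is bounded below, that it is continuous away from the disc, that $F(\Omega)=F(\Omega^*)$, or that its second variation is non-zero. The integer $k$ may be arbitrarily large, so the critical Sobolev exponent $3/2$ of the Weil-Petersson class does not appear in the hypotheses. Neither (S) nor (R) can be omitted (Section \ref{necessity}).
\item[(2)] Under the assumptions usual in physics, the universal term of the entanglement entropy is admissible. Theorem \ref{A} then says that its excess over the disc is comparable to the Loewner energy, in every theory where it depends on the shape at all. This application is conditional, as that term has not been constructed rigorously in general.
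\item[(3)] The proof does not give sharp constants. We make no claim about O'Hara's M\"obius energy, for which we do not have (S).
\end{enumerate}
\end{rem}

Theorem \ref{A} follows from a statement in which the Loewner energy does not appear. Let $\hull\subset\Hy^3$ be the convex hull of $\gamma=\partial\Omega$. It is bounded by two surfaces $\Sigma$ and $\Sigma^*$, the domes of $\Omega$ and $\Omega^*$. Let $\{p_j\}$ be a maximal $1$-separated subset of $\hull$, let $d_\Sigma$ be the path metric of $\Sigma$, and let $m$ be its bending measure (Section \ref{domes}). Define
\begin{align}
\tau(p)&=\sinh\dist(p,\Sigma)+\sinh\dist(p,\Sigma^*)\qquad(p\in\hull),\label{tau}\\
\T(\gamma)&=\sum_j\min\{1,\tau(p_j)\}^2,\qquad\B(\Omega)=(m\times m)\{(p,q):d_\Sigma(p,q)\leq1\}.\nonumber
\end{align}
The quantity $\T$ is a version of Bishop's sum of squared thicknesses \cite{Bi}.

\begin{main}\label{B}
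Let $F$ be a non-constant admissible energy. On Jordan domains $\Omega$ with real-analytic boundary, the three quantities
\[
F(\Omega)-F(\D),\qquad\T(\partial\Omega),\qquad\B(\Omega)+\B(\Omega^*)
\]
are comparable, with constants depending only on $F$.
\end{main}

To prove this, we sweep $\Omega$ by its maximal inscribed discs. The use of these discs and of the dome to deform a domain into a disc goes back to Thurston and to Bishop (see \cite{EM,Bi2}). The moving part of the boundary is always a circular arc. After a M\"obius transformation, the domain can therefore be compared near that arc with small smooth perturbations of the disc, where (R) applies. This gives $\B\lesssim F-F(\D)\lesssim\T$. A geometric estimate of $\T$ by the bending of the two domes closes the chain.

Theorem \ref{A} then follows because $I^L$ is itself admissible. Two more admissible energies give reverse inequalities to \eqref{martino}, the second of which is the link sought in \cite{MW}.

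\begin{maincor}\label{Cor}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}
\item[\emph{(1)}] Every Jordan curve satisfies $I^L(\gamma)\leq C\,\|G_\gamma\|_{\mathrm{HS}}^2$.
\item[\emph{(2)}] If $\gamma$ is a smooth Jordan curve and $Y\subset\Hy^3$ is an area-minimising surface asymptotic to $\gamma$, then
\[
C^{-1}I^L(\gamma)\leq W(2Y)-4\pi\leq C\,I^L(\gamma).
\]
\end{enumerate}
\end{maincor}

Theorems \ref{A} and \ref{B} are proved in Section \ref{proofs}, and Corollary \ref{Cor} in Section \ref{examples}.

\section{Local Estimates via the Comparison Principle}

From now on, $F$ is an admissible energy with $F(\D)=0$, and a \emph{disc} is a round open disc of $\widehat\C$. We write $F(u)=F(\D_u)$ and, for small $\e$,
\[
\omega(\e)=\sup\{\|dF(u)\|:\|u\|_{C^k}\leq\e\}.
\]
The first lemma is the familiar fact that M\"obius invariance determines the second variation.

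\begin{lemma}\label{hessian}
We have $dF(0)=0$, and hence $\omega(\e)\leq C\e$. There is $\sigma\geq0$ such that $Q=d^2F(0)$ satisfies
\begin{equation}\label{kernel}
Q(u,v)=\sigma\iint\frac{u(\vartheta)v(\vartheta')}{|e^{i\vartheta}-e^{i\vartheta'}|^4}\,d\vartheta\,d\vartheta'
\end{equation}
for all smooth $u,v$ with disjoint supports. If $\sigma=0$, then $Q=0$.
\end{lemma}

\begin{proof}
By invariance under rotations, $dF(0)$ is a multiple of the mean. By invariance under dilations, it vanishes.

If a M\"obius map $\psi$ preserves $\D$, then $\psi(\D_{\e u})=\D_{\e\psi_*u+O(\e^2)}$, where $\psi_*u=(|\psi'|u)\circ\psi^{-1}$. Hence $Q$ is invariant under $\psi_*$. Extend $Q$ complex bilinearly and let $e_n=e^{in\vartheta}$. Then $Q(e_n,e_l)=0$ unless $n+l=0$, and the operator $Xu=e_1u'-e_1'u$ is antisymmetric for $Q$. Since $Xe_n=i(n-1)e_{n+1}$, the numbers $q_n=Q(e_n,e_{-n})$ satisfy $(n-1)q_{n+1}=(n+2)q_n$. Therefore $q_n$ is a constant multiple of $|n|(n^2-1)$.

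Away from $\vartheta=0$, we have $\sum|n|e^{in\vartheta}=-2|e^{i\vartheta}-1|^{-2}$ in the sense of distributions. Applying $-\partial_\vartheta^2-1$ gives $\sum|n|(n^2-1)e^{in\vartheta}=12|e^{i\vartheta}-1|^{-4}$, which proves \eqref{kernel} and the last claim. Finally, (S) applied to $\D_{\e u}$ and $\D_{\e v}$, with $u,v\geq0$ disjointly supported, gives $\sigma\geq0$.
\end{proof}

\begin{lemma}[Comparison principle]\label{cp}
Let $A\subset B$ be elements of $\J$ which coincide in a neighbourhood of a compact set $K$. If $E\subset K$ and $A\cup E,B\cup E\in\J$, then
\[
F(A\cup E)-F(A)\leq F(B\cup E)-F(B).
\]
\end{lemma}

\begin{proof}
Apply (S) to $A\cup E$ and $B$, whose intersection is $A$.
\end{proof}

A \emph{window} for $\Omega$ is a square $(-r_0,r_0)^2$, in some Euclidean coordinates $(x,y)$, in which $\Omega=\{y<g(x)\}$ with $|g|\leq r_0/2$ and $|g'|,|g''|\leq M$. In the next lemma, the constants and the required smallness of $r$ depend only on $F$, $r_0$ and $M$. They do not depend on the shape of $\Omega$ outside the window.

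\begin{lemma}\label{local}
Let $\Omega\in\J$ have a window, and let $\widetilde\Omega\in\J$ be obtained by replacing $g$ with $\widetilde g$. Suppose that $\widetilde g=g$ for $|x-x_0|\geq r$, where $|x_0|\leq r_0/2$ and $r$ is small.
\begin{enumerate}
\item[\emph{(1)}] Assume that $|g^{(j)}|\leq Mr^{2-j}$ for $|x-x_0|\leq2r$ and $2\leq j\leq k+1$, and that $|(\widetilde g-g)^{(j)}|\leq\e r^{1-j}$ for $0\leq j\leq k+1$, where $\e\leq Mr$. Then $|F(\widetilde\Omega)-F(\Omega)|\leq Cr\e$.
\item[\emph{(2)}] Assume that $|g^{(j)}|\leq Mr^{2-j}$ for $r\leq|x-x_0|\leq10r$ and $2\leq j\leq k+1$, and that $|\widetilde g''|\leq M$. Then $|F(\widetilde\Omega)-F(\Omega)|\leq Cr^2$.
\end{enumerate}
Moreover, $F$ is continuous under smooth convergence of boundaries.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Proof of (1).

Comparing both $g$ and $\widetilde g$ with the sum of $g$ and a standard bump of height $\e r$, we may assume that $\widetilde g\geq g$, with equality for $|x-x_0|\geq3r/2$. Let $P=(x_0,g(x_0))$. Apply the M\"obius map which sends the tangent line at $P$ to $S^1$, the point $P$ to $1$, and the point of the inner normal at distance $10r$ to $0$.

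There are two discs of radius $c(r_0,M)$ tangent to $\partial\Omega$ at $P$, one in $\Omega$ and one in $\Omega^*$. The images of their boundaries are $O(r)$-close to $S^1$. Hence $\D_{-Cr}\subset\Omega\subset\D_{Cr}$ in the new coordinate. The graph of $g$ over $|x-x_0|\leq2r$ becomes the graph of a function $u$ over an arc, with $\|u\|_{C^k}\leq Cr$. Passing to $\widetilde\Omega$ adds to $u$ a function $v\geq0$ with $\|v\|_{C^k}\leq C\e$, supported at a definite distance from the ends of that arc.

Let $\chi$ be a cut-off function supported in the arc and equal to $1$ near the support of $v$, and put $u_\pm=\chi u\pm Cr(1-\chi)$. Then $\D_{u_-}\subset\Omega\subset\D_{u_+}$, and Lemma \ref{cp} gives
\[
F(u_-+v)-F(u_-)\leq F(\widetilde\Omega)-F(\Omega)\leq F(u_++v)-F(u_+).
\]
Both bounds are $O(\e\,\omega(Cr))=O(r\e)$. Continuity follows, since a partition of unity splits a small smooth perturbation into finitely many modifications of this kind at a fixed scale $r$.

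\textbf{Step 2.} Proof of (2).

Translate $x_0$ to $0$. Let $\varphi_\rho$ be an even mollifier supported in $[-\rho,\rho]$, and let $\chi$ be a standard cut-off equal to $1$ on $[-2r,2r]$ and supported in $[-3r,3r]$. For $0<\rho\leq r$, put $g_\rho=g+\chi\cdot(g*\varphi_\rho-g)$. On $[-10r,10r]$ we have
\[
|g_\rho^{(j)}|\leq C\rho^{2-j}\quad(2\leq j\leq k+1),\qquad|(g_\rho-g_{\rho/2})^{(j)}|\leq C\rho^{2-j}\quad(0\leq j\leq k+1).
\]
By a partition of unity, we pass from $g_\rho$ to $g_{\rho/2}$ in $O(r/\rho)$ steps. By (1), each step changes $F$ by $O(\rho^2)$. We sum over $\rho=2^{-n}r$ and use that $g_\rho\to g$ smoothly. This shows that replacing $g$ with $g_r$ changes $F$ by $O(r^2)$. The same holds for $\widetilde g$, and (1) applies to the pair $g_r,\widetilde g_r$ at scale $2r$.
\end{proof}

We need $F$ on the larger class $\Pw$ of Jordan domains whose boundary is $C^1$ and consists of finitely many closed $C^\infty$ arcs. Call the ends of these arcs \emph{junctions}. A \emph{smoothing} of $\Omega\in\Pw$ is a family $\Omega^r\in\J$, obtained by changing the boundary graph within distance $r$ of the junctions, whose curvature stays bounded as $r\to0$. Smoothings exist by mollification. By adding or subtracting bumps of height $Cr^2$, we can choose them to contain $\Omega$ or to be contained in it.

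By Lemma \ref{local} (2), the limit $F(\Omega)=\lim_{r\to0}F(\Omega^r)$ exists and does not depend on the smoothing. This extension is M\"obius invariant, and both estimates of Lemma \ref{local} pass to the limit. Lemma \ref{cp} also holds in $\Pw$ when $K$ contains no junction, since we may smooth $A$ from the inside and $B$ from the outside.

We now estimate the cost of moving a circular arc. Let $\Omega\in\Pw$, let $D\subset\Omega$ be a disc, and let $J\subset\partial D$ be an open arc near each point of which $\Omega$ coincides with $D$. A \emph{push} of $J$ is a smooth family of functions $g_s\geq0$, $0\leq s<s_0$, supported in a fixed compact subset of $J$, with $g_0=0$. Let $\Omega[g_s]$ be the domain obtained by replacing $J$ with the outward normal graph of $g_s$. For two pushes $g_s\leq\widetilde g_s$, put
\[
V=\partial_s(\widetilde g_s-g_s)|_{s=0}\geq0,\qquad\Delta(s)=\frac{F(\Omega[\widetilde g_s])-F(\Omega[g_s])}{s}.
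\]
A M\"obius map $\psi$ preserves this setting and turns the measure $V|dz|$ into $|\psi'|^2V|dz|$.

\begin{lemma}\label{barrier}
Suppose that $D=\D$ and that $\widetilde g_s-g_s$ is supported in $\{|\vartheta|\leq1/10\}$.
\begin{enumerate}
\item[\emph{(1)}] We have $\liminf_{s\to0}\Delta(s)\geq0$.
\item[\emph{(2)}] Assume that $\sigma>0$, and fix $a\in(0,1)$. If $\e$ is small and $\Omega$ contains a box $\{|\vartheta-\alpha|\leq a,\ 0\leq\log r<\e\}$ lying in $\{\mathrm{Re}\,z\leq0\}$, then $\liminf_{s\to0}\Delta(s)\geq c\,\e\int V|dz|$.
\item[\emph{(3)}] If $\e$ is small and $\Omega\setminus\D\subset\{|\vartheta-\pi|\leq1/10,\ \log r<\e\}$, then $\limsup_{s\to0}\Delta(s)\leq C\omega(C\e)\int V|dz|$.
\end{enumerate}
The constants $c,C>0$ and the required smallness of $\e$ depend only on $F$ and $a$.
\end{lemma}

\begin{proof}
We use $\log r$ as the normal coordinate. Comparing $\Omega[g_s]$ with its subset $\D_{g_s}$ gives $\liminf\Delta\geq dF(0)V=0$, which is (1).

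For (2), let $0\leq b\leq1$ be a standard bump supported in $\{|\vartheta-\alpha|\leq a/2\}$, and let $b_\xi=b(\cdot-\xi)$ for $|\xi|\leq a/10$. The support of $b_\xi$ misses $J$, so $\D_{\e b_\xi+g_s}\subset\Omega[g_s]$. By Lemma \ref{cp} and rotation invariance,
\[
\liminf_{s\to0}\Delta(s)\geq dF(\e b_\xi)V=dF(\e b)\,V(\cdot+\xi).
\]
Average over $\xi$ against a fixed smooth probability density. The right-hand side becomes $dF(\e b)\overline V$, where $\overline V\geq0$ is supported in $\{|\vartheta|\leq1/5\}$ and satisfies $\int\overline V=\int V$ and $\|\overline V\|_{C^k}\leq C\int V$. By \eqref{kernel},
\[
dF(\e b)\overline V=\e\,Q(b,\overline V)+O(\e^2)\|\overline V\|_{C^k}\geq c\,\e\int V|dz|.
\]

For (3), let $b\geq0$ be equal to $1$ on $\{|\vartheta-\pi|\leq1/5\}$ and supported in $\{|\vartheta-\pi|\leq1/2\}$. Then $\Omega[g_s]\subset\D_{\e b_\xi+g_s}$ for $|\xi|\leq1/10$. The same averaging gives $\limsup\Delta\leq dF(\e b)\overline V\leq C\omega(C\e)\int V|dz|$.
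\end{proof}

\section{Construction of a Monotone Deformation for Analytic Curves}

In this section and the next, $\Omega\subset\C$ is a bounded Jordan domain whose boundary $\gamma$ is real-analytic and is not a circle.

\subsection{Maximal Discs and the Dome}\label{domes}

We view $\Hy^3$ as the hyperboloid $\{\s pp=-1,\ p_0>0\}$ in Minkowski space. A disc $D$ bounds a half-space $H_D=\{\s{\cdot}{n_D}>0\}$, where $n_D$ is a unit spacelike vector. For $p\notin H_D$ we have $\sinh\dist(p,H_D)=-\s p{n_D}$.

A quantity is \emph{seen from $p$} if it is measured after moving $p$ to $(1,0,0,0)$ by an isometry, using the round metric of the sphere at infinity, the Klein model, and the Euclidean norm of $\R^4$. The round metric seen from $p$ is written $\varrho_p|dz|$. Moving $p$ by a distance $d$ changes it by a factor at most $e^d$.

The complement of the convex hull $\hull$ is the disjoint union of the open sets $H=\bigcup_{D\subset\Omega}H_D$ and $H^*=\bigcup_{D\subset\Omega^*}H_D$. The domes are $\Sigma=\partial H$ and $\Sigma^*=\partial H^*$. A disc $D\subset\Omega$ is \emph{maximal} if it is maximal for inclusion, and the points of $\partial D\cap\gamma$ are its \emph{contact points}.

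\begin{theorem}[Choi-Choi-Moon \cite{CCM}; Thurston, see \cite{EM}]\label{structure}
\leavevmode
\begin{enumerate}
\item[\emph{(1)}] The maximal discs of $\Omega$ form a finite tree. Each has finitely many contact points, and all but finitely many have exactly two. The branches of the tree at $D$ correspond to the components of $\Omega\setminus\overline D$, one for each arc of $\partial D\setminus\gamma$.
\item[\emph{(2)}] The dome $\Sigma$ is the union of the convex hulls of the contact sets of the maximal discs. It is isometric to $\Hy^2$ for its path metric, and these hulls correspond to geodesics and ideal polygons.
\end{enumerate}
\end{theorem}

A contact point determines its maximal disc. Hence each $q\in\Sigma$ lies in the hull of exactly one maximal disc $D_q$, and $n_q=n_{D_q}$ depends continuously on $q$. An inscribed disc can osculate $\gamma$ only at the finitely many critical points of the curvature. We subdivide the tree so that, on each open edge, the discs have two contact points and osculate at neither. By the implicit function theorem, each open edge is then a regular smooth curve of discs, along which the contact points move smoothly.

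Choose a vertex $D_0$. Run through the $N$ edges one after the other, each in unit time and starting from a vertex already visited. Let $D_t$ be the disc visited at time $t$, and let $\Omega_t$ be the union of all the discs visited up to time $t$. Equivalently, $\Omega_t$ is obtained from $\Omega$ by cutting off, along finitely many circular arcs tangent to $\gamma$, the components that correspond to unvisited branches. Thus
\[
\Omega_t\in\Pw,\qquad\Omega_0=D_0,\qquad\Omega_N=\Omega.
\]

Let $t$ be a non-integer time. The contact points $x_1,x_2$ of $D_t$ divide $\partial D_t$ into two open arcs: the \emph{forward arc} $J_t$, near which $\Omega_t$ coincides with $D_t$, and the \emph{backward arc} $\beta_t\subset\Omega_t$. Let $\Lambda_t$ be the component of $\Omega\setminus\overline{D_t}$ adjacent to $\beta_t$, and let $L_t$ be the closure of $\Omega_t\setminus\overline{D_t}$. Then
\[
\overline{\beta_t}\subset L_t\subset\overline{\Lambda_t},\qquad L_t\cap J_t=\emptyset.
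\]

Let $\lambda_t\subset\Sigma$ be the geodesic joining $x_1$ and $x_2$, and write $n_t=n_{D_t}$. The circles $\partial D_t$ have $\gamma$ as their envelope, so $\dot n_t$ is orthogonal to the null vectors representing $x_1$ and $x_2$. Hence, to first order, the plane $\partial H_{D_t}$ rotates about $\lambda_t$ with angular speed $\mu(t)=\s{\dot n_t}{\dot n_t}^{1/2}>0$. The normal velocity $V_t$ of $\partial D_t$ is positive on $J_t$ and vanishes at its ends, and the arcs $J_t$ are pairwise disjoint.

The \emph{bending measure} of $\Sigma$ is $dm=\mu(t)\,dt\,d\ell$, where $d\ell$ is arc length on $\lambda_t$. It does not depend on how the tree is traversed, and it is M\"obius covariant. In particular, the bending measure $m^*$ of $\Sigma^*$ is defined as well. For a disc we put $m=0$.

For $p\in\lambda_t$, let $z(p)$ be the midpoint of the half-circle $J_t$ seen from $p$. This is a bijection from $\bigcup\lambda_t$ onto $\bigcup J_t$, under which
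\begin{equation}\label{area}
dm(p)=\varrho_p(z)^2\,dA(z),\qquad dA=V_t\,|dz|\,dt.
\end{equation}
Indeed, if $x_1=0$ and $x_2=\infty$, then $p$ has height $r=|z|$ in the upper half-space, and we have $d\ell=dr/r$, $V_t=\mu(t)r$ and $\varrho_p(z)=1/r$.

\subsection{Variation of the Energy along the Deformation}

We introduce two measurements of the part already swept. For $p\in\lambda_t$, let $E(p)$ be the set of $q\in\Sigma$ such that $d_\Sigma(p,q)\leq1$ and $D_q$ has been visited by time $t$. It is the intersection of a ball of $\Hy^2$ with a closed convex set containing its centre. Define
\[
\theta(p)=\min\Big\{1,\max_{q\in E(p)}|n_q-n_p|\Big\},
\]
where the norm is seen from $p$. For $z\in J_t$, apply the map $\zeta\mapsto1/(\zeta-z)$. It sends $D_t$ to a half-plane and $L_t$ to a compact set. Let $w(z)$ be the diameter of this set, and let $h(z)\leq w(z)$ be the largest distance from one of its points to the half-plane. The function $\theta$ is continuous on $\lambda_t$, and $h$ and $w$ are continuous on $J_t$.

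\begin{prop}\label{sweep}
The function $t\mapsto F(\Omega_t)$ is non-decreasing. If $\sigma=0$, then $F$ vanishes identically on $\J$. If $\sigma>0$, then
\begin{equation}\label{sweepineq}
c\,\B(\Omega)\leq F(\Omega)\leq C\int_{\bigcup J_t}h\,w\,dA,
\end{equation}
where $c,C>0$ depend only on $F$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Continuity.

Let $t\to t_0$ from one side, so that $D_t$ converges to a maximal disc $D$. Outside the $r$-neighbourhoods of the contact points of $D$, the curve $\partial\Omega_t$ converges smoothly to $\partial\Omega_{t_0}$. At these contact points the domains have windows with uniform constants, because they are unions of maximal discs, whose radii are bounded below. We correct $\Omega_t$ outside the neighbourhoods using Lemma \ref{local} (1), and then inside them using Lemma \ref{local} (2). This gives $\limsup|F(\Omega_t)-F(\Omega_{t_0})|\leq Cr^2$, and $r$ is arbitrary.

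\textbf{Step 2.} The ends of the forward arc are negligible.

Fix a non-integer $t$. In this step, constants may depend on $\Omega$ and $t$. Write $\partial D_{t+s}$ as the normal graph of a function $g_s$ over $\partial D_t$, so that $g_s=sV_t+O(s^2)$ smoothly. On $J_t$, at distance $r\geq Cs$ from the ends, we have $0\leq g_s\leq Csr$, and the derivatives of $g_s$ are $O(s)$. Let $\chi_r$ be a standard cut-off on $J_t$ which vanishes within distance $r$ of the ends and equals $1$ beyond distance $2r$.

For $r\geq Cs$, we pass from $\Omega_t[\chi_{2r}g_s]$ to $\Omega_t[\chi_rg_s]$ by a bounded number of modifications as in Lemma \ref{local} (1), at a scale comparable to $r$ and with $\e=O(s)$. They change $F$ by $O(rs)$. When $r$ is comparable to $Cs$, Lemma \ref{local} (2) gives $F(\Omega_{t+s})-F(\Omega_t[\chi_rg_s])=O(s^2)$. Summing over dyadic scales, we obtain for every small $\rho>0$
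\begin{equation}\label{ends}
\limsup_{s\to0^+}\frac{|F(\Omega_{t+s})-F(\Omega_t[\chi_\rho g_s])|}{s}\leq C_t\,\rho.
\end{equation}

Now $\chi_\rho g_s$ is a push of $J_t$. By a partition of unity, $s^{-1}(F(\Omega_t[\chi_\rho g_s])-F(\Omega_t))$ is a finite sum of quotients $\Delta(s)$, each supported in an arbitrarily short arc, whose velocities add up to $\chi_\rho V_t$. Lemma \ref{barrier} (1) and \eqref{ends} show that the lower right derivative of $F(\Omega_t)$ is non-negative. By Step 1, $F(\Omega_t)$ is non-decreasing.

\textbf{Step 3.} The upper bound.

Let $z\in J_t$, and let $\eta>0$ be small in terms of $F$. Compose $\zeta\mapsto1/(\zeta-z)$ with a similarity of ratio $\eta/w(z)$, so that $D_t$ goes to the right half-plane and $x_1$ goes to $0$, and then with $\zeta\mapsto(\zeta-1)/(\zeta+1)$. The resulting map $\psi$ satisfies
\[
\psi(D_t)=\D,\quad\psi(z)=1,\quad|\psi'(z)|=2w/\eta,\quad\psi(L_t)\subset\{|\vartheta-\pi|\leq3\eta,\ \log r<3\eta h/w\}.
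\]
Apply Lemma \ref{barrier} (3) in these coordinates to the pieces of a fine enough partition of unity. With \eqref{ends}, we find that the upper right derivative of $F(\Omega_t)$ is at most
\begin{equation}\label{upper}
C\int_{J_t}\omega\Big(\frac{C\eta h}{w}\Big)\frac{w^2}{\eta^2}\,\chi_\rho V_t\,|dz|+C_t\,\rho,
\end{equation}
where $C$ depends only on $F$. This is finite for every non-integer $t$. The singular part of a continuous monotone function is carried by the set where its derivative is infinite, so $F(\Omega_t)$ is absolutely continuous. Fix $\eta$, use $\omega(\e)\leq C\e$, let $\rho\to0$, and integrate in $t$. This gives the upper bound in \eqref{sweepineq}.

\textbf{Step 4.} The case $\sigma=0$.

By Step 2, $F\geq0$ on domains with analytic boundary, and hence on $\J$ by continuity. If $\sigma=0$, then $F(\e u)=\frac16\e^3d^3F(0)(u,u,u)+o(\e^3)$. As $\e$ may have either sign, $d^3F(0)=0$. Therefore $\omega(\e)=o(\e^2)$. Letting $\eta\to0$ and then $\rho\to0$ in \eqref{upper}, we find that $F(\Omega_t)$ is constant. So $F(\Omega)=0$, and $F$ vanishes on $\J$ by continuity.

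\textbf{Step 5.} The lower bound.

Assume that $\sigma>0$, and let $p\in\lambda_t$. Since $E(p)$ is connected, it contains a point $q$ with $|n_q-n_p|=\e$, where $\e=\e_0\theta(p)$ and $\e_0=\e_0(F)$ is small. Seen from $p$, in suitable coordinates $(x,x_3)\in\R^2\times\R$ of the Klein model, we have
\[
H_{D_p}=\{x_3<0\},\qquad H_{D_q}=\{x_3<a_0+a\cdot x\},\qquad|a_0|+|a|\asymp\e.
\]
Since $p\notin H_{D_q}$, we have $a_0\leq0$. The point $q$ lies in $\partial H_{D_q}\setminus H_{D_p}$ and has norm at most $\tanh1$, so $-a_0\leq|a|\tanh1$. Hence $a_0+a\cdot x\geq c\e$ on an arc of the equator of absolute length.

Project stereographically so that $D_t=\D$ and $z(p)=1$. Then $D_q\subset\Omega_t$ contains a box of absolute width and of height $c\e$. Its base misses $J_t=\{|\vartheta|<\pi/2\}$, so Lemma \ref{barrier} (2) applies. Using a fine partition of unity and \eqref{ends} as before, we see that the lower right derivative of $F(\Omega_t)$ is at least $c\int_{J_t}\theta(p)\varrho_p(z)^2V_t|dz|$, where $z=z(p)$. By \eqref{area},
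\begin{equation}\label{lower}
F(\Omega)\geq c\int_\Sigma\theta\,dm.
\end{equation}

It remains to compare this with $\B(\Omega)$. For $m$-almost every $q\in E(p)$, the point $z(q)$ is defined and lies on $\partial D_q$. Seen from $p$, it therefore lies within $C\theta(p)$ of the great circle $\partial D_p$. The map $q\mapsto z(q)$ is injective and $\varrho_q\leq e\varrho_p$, so \eqref{area} gives $m(E(p))\leq C\theta(p)$. For almost every pair with $d_\Sigma(p,q)\leq1$, either $q\in E(p)$ or $p\in E(q)$. Thus $\B(\Omega)\leq2\int m(E(p))\,dm(p)\leq C\int\theta\,dm$, and \eqref{lower} concludes the proof.
\end{proof}

\section{Bending and Thickness of the Convex Hull}

The energy $F$ plays no role in this section, and constants are absolute unless indicated otherwise. For $p\in\hull$, the thickness \eqref{tau} can be written
\[
\tau(p)=\min\{-\s p{n_D+n_{D^*}}:D\subset\Omega,\ D^*\subset\Omega^*\}.
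\]
The minimum is attained by the maximal discs attached to points of $\Sigma$ and $\Sigma^*$ nearest to $p$. We call these discs \emph{optimal} at $p$. For any two disjoint discs, $\s{n_D}{n_{D^*}}\leq-1$, and the linear function $-\s\cdot{n_D+n_{D^*}}$ is non-negative on $\Hy^3$. Seen from any point, its spatial part is therefore no longer than its time component. This has two consequences. First,
\begin{equation}\label{harnack}
\tau(q)\leq e^{\dist(p,q)}\tau(p)\qquad\text{for all }p,q\in\hull.
\end{equation}
Second, suppose that $\tau(p)=\e$ is small. Seen from $p$, the optimal discs are then $O(\e)$-close to two complementary hemispheres. The curve $\gamma$ lies in the \emph{band} $\widehat\C\setminus(D\cup D^*)$, which is within $O(\e)$ of the equator.

We write $\tau_j=\tau(p_j)$, and $p_j=(y_j,\ell_j)\in\C\times(0,\infty)$ in the upper half-space. Let us check that $\T(\gamma)<\infty$. Since $p_j\in\hull$, there is $x\in\gamma$ with $|x-y_j|\leq\ell_j$. The discs of a small fixed radius $r_0$ tangent to $\gamma$ at $x$ on either side give $\tau_j\leq(|x-y_j|^2+\ell_j^2)/(r_0\ell_j)\leq2\ell_j/r_0$. As $\gamma$ has finite length, there are $O_\gamma(1/\ell)$ points $p_j$ of height comparable to $\ell$, and the sum converges.

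We will use the following elementary fact: an arc of diameter $d$ contains a subarc of diameter at least $d/10$ that stays at distance at least $d/10$ from two given points. Note also that a geodesic ray from a point of $\hull$ to a point of $\gamma$ stays in $\hull$.

\begin{lemma}\label{shadow}
Let $a>0$ and $R\geq0$. For each $j$ in some set $S$ of indices, let $Y_j\subset\gamma$ be an arc which, seen from $p_j$, has diameter at least $a$ and distance at least $a$ from $\infty$. For each $y\in Y_j$, let $q_y$ be a point of the ray $[p_j,y)$ at distance at least $R$ from $p_j$. Let $I_j$ be the set of $i$ such that $p_i$ is within distance $1$ of some $q_y$. Then for all numbers $v_i\geq0$,
\[
\sum_{j\in S}\inf_{i\in I_j}v_i^2\leq C(a)\,e^{-R}\sum_iv_i^2.
\]
\end{lemma}

\begin{proof}
In this proof, constants depend on $a$. In Euclidean terms, $Y_j$ lies in $B(y_j,C\ell_j)$ and has diameter at least $c\ell_j$. The point $q_y$ has height at most $Ce^{-R}\ell_j$, and its horizontal distance to $y$ is at most $C$ times its height. So the discs $B(y_i,C\ell_i)$, $i\in I_j$, cover $Y_j$. It follows that $\sum_{i\in I_j}\ell_i\geq c\ell_j$, and therefore
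\[
\inf_{i\in I_j}v_i^2\leq C\sum_{i\in I_j}\frac{\ell_i}{\ell_j}\,v_i^2.
\]
If $i\in I_j$, then $|y_i-y_j|\leq C\ell_j$ and $\ell_j\geq ce^R\ell_i$. For fixed $i$, there are boundedly many such $j$ with $\ell_j$ in each dyadic interval. Hence $\sum_{j:\,i\in I_j}\ell_i/\ell_j\leq Ce^{-R}$.
\end{proof}

\subsection{Bending Controls Thickness}

\begin{prop}\label{thick}
We have $\T(\gamma)\leq C\,(\B(\Omega)+\B(\Omega^*))$.
\end{prop}

\begin{proof}
Let $R$ be a large constant, fixed in Step 3, and let $\delta=\delta(R)>0$ be small. Put $b_j=(m+m^*)(B(p_j,R+3))$ if $\tau_j\leq\delta$, and $b_j=0$ otherwise. The balls in this proof are closed balls of $\Hy^3$.

\textbf{Step 1.} Near a thin point, $\tau$ is linear up to the bending.

Suppose that $\tau_j\leq\delta$. Let $D,D^*$ be optimal at $p_j$, and put $\Psi=-\s\cdot{n_D+n_{D^*}}$. We claim that
\begin{equation}\label{linear}
\tau(q)\geq\Psi(q)-C_R\,b_j\qquad\text{for all }q\in\hull\cap B(p_j,R).
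\end{equation}

Work in the Klein model seen from $p_j$, with the band horizontal. Every vertical chord over the disc $\{|x|\leq\tanh(R+4)\}$ starts in $H$ and ends in $H^*$. It therefore meets $\hull$ in a non-empty segment, at height $O(\delta)$. Over that disc, $\Sigma$ is thus the graph of a convex function of size $O(\delta)$, which has slope $O_R(\delta)$ over $\{|x|\leq\tanh(R+3)\}$. It follows that $\Sigma\cap B(p_j,R+3)$ has $d_\Sigma$-diameter at most $C_R$, and that any two points of $\Sigma\cap B(p_j,R+1)$ can be joined in $\Sigma\cap B(p_j,R+2)$.

By \eqref{harnack}, the points $p',q'\in\Sigma$ nearest to $p_j$ and $q$ lie in $B(p_j,R+1)$. Consider the path of the tree from $D=D_{p'}$ to $D_{q'}$. Every geodesic $\lambda_t$ along it separates $p'$ from $q'$ in $\Sigma$, and so meets $B(p_j,R+2)$. Hence $\lambda_t$ has length at least $2$ in $B(p_j,R+3)$. Moreover, $\dot n_t$ is orthogonal to a point of $B(p_j,R+2)$, so that $|\dot n_t|\leq C_R\,\mu(t)$. Integrating along the path gives
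\[
|n_{q'}-n_D|\leq C_R\,m(B(p_j,R+3)).
\]
The same holds for $\Sigma^*$, and \eqref{linear} follows.

\textbf{Step 2.} Thickness persists in most directions.

Let $v=\min\{\tau,\delta e^{-R}\}$ and $a=\pi/20$. For $y\in\gamma$, let $q_y$ be the point of $[p_j,y)$ at distance $R$ from $p_j$. We claim that for every $j$ there is an arc $Y_j$ as in Lemma \ref{shadow} such that
\begin{equation}\label{persist}
v(p_j)\leq v(q_y)+C_R\,b_j\qquad\text{for all }y\in Y_j.
\end{equation}
Seen from $p_j\in\hull$, the curve $\gamma$ lies in no open hemisphere, so it has diameter at least $\pi/2$. We can therefore choose $Y_j$ at distance at least $a$ from $\infty$ and from one more prescribed point.

If $\tau_j>\delta$, then $v(q_y)=\delta e^{-R}$ by \eqref{harnack}, and \eqref{persist} holds. If $\tau_j\leq\delta$, regard $y$ as a unit vector of $\R^3$. Then $\Psi(q_y)=\tau_j(\cosh R-(\xi\cdot y)\sinh R)$ for some vector $\xi$ with $|\xi|\leq1$. Choose $Y_j$ at distance at least $a$ from the direction of $\xi$. For $R$ large, we get $\Psi(q_y)\geq\tau_j(1-\cos a)\cosh R\geq\tau_j$, and \eqref{persist} follows from \eqref{linear}.

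\textbf{Step 3.} Summation.

Let $v_j=v(p_j)$. By \eqref{persist} and \eqref{harnack}, $v_j\leq e\,v_i+C_Rb_j$ for all $i\in I_j$. Lemma \ref{shadow} gives
\[
\sum_jv_j^2\leq Ce^{-R}\sum_jv_j^2+C_R\sum_jb_j^2,
\]
with $C$ independent of $R$. Fix $R$ so large that $Ce^{-R}\leq1/2$. Since $\sum v_j^2$ is finite, we obtain $\T(\gamma)\leq C\sum v_j^2\leq C\sum b_j^2$.

The balls $B(p_j,R+3)$ have bounded overlap, so the diameter bound of Step 1 gives
\[
\sum_{\tau_j\leq\delta}m(B(p_j,R+3))^2\leq C\,(m\times m)\{d_\Sigma\leq C_R\}.
\]
Partition $\Sigma\simeq\Hy^2$ into the Voronoi cells $P$ of a maximal $\frac12$-separated set. Each cell has diameter at most $1$ and lies within distance $C_R$ of boundedly many others. Since $2m(P)m(P')\leq m(P)^2+m(P')^2$, the right-hand side is at most $C\sum_Pm(P)^2\leq C\B(\Omega)$. The same argument applies to $m^*$.
\end{proof}

\subsection{Thickness Controls the Upper Bound}

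A small value of $\tau(p)$ does not prevent $\Omega$ from having a long channel hidden in the band. The next lemma shows that such a channel creates thickness at smaller scales.

\begin{lemma}\label{cone}
There are $\delta_*,c_*\in(0,1)$ with the following property. Let $p\in\hull$ and $y\in\gamma$, let $D\subset\Omega$ be optimal at $p$, and suppose that $\tau\leq\delta_*$ on $[p,y)$. Then there is a path in $\Omega$ which starts in $D$, tends to $y$, and whose points $\zeta$ satisfy $\dist(\zeta,\gamma)\geq c_*\dist(\zeta,y)$, seen from $p$.
\end{lemma}

\begin{proof}
Normalise so that $y=0$ and $p=(0,1)$ in the upper half-space. Let $D_n,D_n^*$ be optimal at $(0,2^{-n})$, with $D_0=D$. Seen from that point, they are $O(\delta_*)$-close to complementary hemispheres. Neither contains $0$, so we may take these hemispheres to be half-planes $\{\pm\mathrm{Re}(\zeta\,\overline{e_n})>0\}$ with $|e_n|=1$. Since $D_{n+1}\cap D_n^*=\emptyset$, we have $|e_{n+1}-e_n|=O(\delta_*)$. The segment from $2^{-n}e_n$ to $2^{-n-1}e_{n+1}$ therefore lies in $D_n$, at distance at least $2^{-n-2}$ from $\gamma$. The union of these segments is the required path.
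\end{proof}

\begin{prop}\label{hw}
We have $\int_{\bigcup J_t}h\,w\,dA\leq C\,\T(\gamma)$.
\end{prop}

\begin{proof}
\textbf{Step 1.} Choice of a viewpoint.

Let $z\in J_t$. In the coordinate $1/(\zeta-z)$, let $o=o(z)\in\Hy^3$ be the point at height $w(z)$ above $x_1$. Seen from $o$, the disc $D_t$ is a hemisphere, and $L_t$ has diameter at least $1$ and distance at least $\pi/2$ from $z$. The ratio $h/w$ is comparable to the largest distance from a point of $L_t$ to $D_t$. Since $\varrho_o(z)=2w$, we have
\begin{equation}\label{visual}
h\,w=\tfrac14\,(h/w)\,\varrho_o(z)^2.
\end{equation}

We claim that $o$ lies within bounded distance of $\hull$. Suppose that $\gamma$ were contained in the closed ball $U$ of radius $1/4$ about $x_1$, seen from $o$. The complement of $U\cup\overline{D_t}$ would then be a connected subset of $\Omega\setminus\overline{D_t}$ which meets $L_t$ and accumulates at $z$. This is impossible, because $J_t$ and $\beta_t$ are adjacent to different components. So $\gamma$ has a point outside $U$, and the geodesic from $x_1$ to that point passes within bounded distance of $o$.

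We can thus partition $\bigcup J_t$ into measurable sets $Z_j$ such that $\dist(o(z),p_j)\leq C$ for $z\in Z_j$. From now on, everything is seen from $p_j$. There is $c_1>0$ such that for $z\in Z_j\cap J_t$,
\begin{equation}\label{c1}
D_t\text{ contains a ball of radius }c_1,\qquad\mathrm{diam}\,L_t\geq c_1,\qquad\dist(z,L_t)\geq c_1.
\end{equation}
By \eqref{visual} and $h\leq w$, we have
\begin{equation}\label{each}
\int_{Z_j}h\,w\,dA\leq C\int_{Z_j}(h/w)\,\varrho_{p_j}^2\,dA\leq C.
\end{equation}

Put $c_2=c_1/40$ and $c_3=c_*c_2/4$, and choose $\delta>0$ small in terms of $c_3$. By \eqref{each}, the indices with $\tau_j\geq\delta$ contribute at most $C\T(\gamma)$. Suppose now that $\tau_j=\e<\delta$, and let $D,D^*$ be optimal at $p_j$.

\textbf{Step 2.} The points $z\in Z_j$ for which $\dist(x_1,x_2)\geq c_3$.

Since $D_t$ and $D^*$ are disjoint, $\zeta\mapsto-\s{(1,\zeta)}{n_t+n_{D^*}}$ is a non-negative affine function on the unit sphere. It therefore has the form $\alpha+\alpha'|\zeta-\zeta_0|^2$, with $\alpha,\alpha'\geq0$ and $|\zeta_0|=1$. It is $O(\e)$ at $x_1$ and $x_2$, which lie on $\partial D_t$ and in the band. Hence $\alpha$ and $\alpha'$ are $O(\e)$, that is, $n_t=-n_{D^*}+O(\e)$.

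It follows that $z$ lies within $O(\e)$ of the equator. Also, $L_t$ misses $D^*$, so it lies within $O(\e)$ of $D_t$, and $h/w=O(\e)$. These points $z$ therefore contribute $O(\e^2)=O(\tau_j^2)$ to \eqref{each}.

\textbf{Step 3.} The remaining points.

Let $S$ be the set of $j$ with $\tau_j<\delta$ such that $\dist(x_1,x_2)<c_3$ for some $z\in Z_j$. By \eqref{each}, it suffices to show that $\#S\leq C\T(\gamma)$.

Fix such $j$ and $z\in J_t$, and let $U$ be the closed ball of radius $c_3$ about $x_1$. It contains the shorter arc of $\partial D_t$ between $x_1$ and $x_2$. By \eqref{c1}, it does not contain $z$. Hence $\beta_t\subset U$.

The set $D\setminus U$ is connected and misses the crosscut $\beta_t$. It meets $D_t$, because $D_t$ misses $D^*$ and is too large to be covered by $U$ and the band. So $D\setminus U$ is disjoint from $\Lambda_t$, and $\Lambda_t$ lies in the union of $U$ and the band. By \eqref{c1}, $\Lambda_t$ contains a point at distance at least $c_1/3$ from $x_1$. The shortest path from this point to $\overline{D^*}$ has length $O(\delta)$ and meets $\partial\Lambda_t$. Therefore the arc $\partial\Lambda_t\setminus\beta_t\subset\gamma$ has diameter at least $c_1/4$. Choose a subarc $Y_j$ of diameter at least $c_2$, at distance at least $c_2$ from $x_1$ and $\infty$.

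Let $y\in Y_j$, and suppose that $\tau\leq\delta_*$ on $[p_j,y)$. The points $\zeta$ of the path given by Lemma \ref{cone} satisfy
\[
\dist(\zeta,x_1)\geq\max\{c_*\dist(\zeta,y),\ c_2-\dist(\zeta,y)\}\geq c_*c_2/2>c_3.
\]
So the path avoids $U$. It starts outside $\Lambda_t$ and never crosses $\beta_t$. But it tends to $y$, near which $\Omega$ coincides with $\Lambda_t$. This is a contradiction.

Hence each ray $[p_j,y)$ with $y\in Y_j$ contains a point $q_y$ such that $\tau(q_y)>\delta_*$. Apply Lemma \ref{shadow} with $a=c_2$, $R=0$ and $v_i=\min\{1,\tau_i\}$. By \eqref{harnack}, $v_i\geq\delta_*/e$ for $i\in I_j$, and we obtain $\#S\leq C\T(\gamma)$.
\end{proof}

\section{Proof of the Main Theorems}\label{proofs}

If $F$ satisfies (S), then so does $F^*(\Omega)=F(\Omega^*)$. Indeed, for $A$ and $B$ as in (S), near every point one of the two sets contains the other. Hence $(A\cup B)^*=A^*\cap B^*$ and $(A\cap B)^*=A^*\cup B^*$, and the pair $A^*,B^*$ is again as in (S). Moreover, $z\mapsto1/z$ sends $(\D_u)^*$ to $\D_{\widetilde u}$, where $\widetilde u(\vartheta)=-u(-\vartheta)$. So $F^*$ is admissible whenever $F$ is.

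\begin{proof}[Proof of Theorem \ref{B}]
The three quantities vanish for discs. A M\"obius map preserves $F$ and $\B$, and carries the points $p_j$ to a maximal $1$-separated subset of the new hull. So we may assume that $\Omega$ is bounded and is not a disc. Since $F$ and $F^*$ are non-constant, Proposition \ref{sweep} shows that $\sigma>0$ for both. Applying it to $F$ and $\Omega$, and to $F^*$ and a bounded M\"obius image of $\Omega^*$, and then using Propositions \ref{hw} and \ref{thick}, we obtain
\[
c\,(\B(\Omega)+\B(\Omega^*))\leq F(\Omega)\leq C\,\T(\gamma)\leq C'\,(\B(\Omega)+\B(\Omega^*)).\qedhere
\]
\end{proof}

\begin{prop}\label{loewner}
The function $\Omega\mapsto I^L(\partial\Omega)$ is a non-constant admissible energy.
\end{prop}

\begin{proof}
It is M\"obius invariant and vanishes only on discs \cite{RW,W2}.

For (S), we use Wang's formula \cite{W2} (see also \cite[Theorem 2.1]{MW}). For $\Omega\in\J$, with the Dirichlet Laplacians of the round metric,
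\[
I^L(\partial\Omega)=\mathrm{const}-12\log{\det}_\zeta(-\Delta_\Omega)-12\log{\det}_\zeta(-\Delta_{\Omega^*}).
\]
By the observation above, it suffices to prove (S) for $-\log\det_\zeta(-\Delta_\Omega)=\zeta_\Omega'(0)$. The heat trace $Z_\Omega(t)$ is the mass of the Brownian bridges of duration $t$ that stay in $\Omega$. Hence
\[
Z=Z_{A\cup B}+Z_{A\cap B}-Z_A-Z_B
\]
is the mass of those which stay in $A\cup B$ and visit both $A\setminus B$ and $B\setminus A$. So $Z\geq0$. These two sets are at positive distance, so $Z(t)=O(e^{-c/t})$ as $t\to0$. As $Z$ also decays exponentially at infinity, the corresponding combination of the numbers $\zeta'(0)$ equals $\int_0^\infty Z(t)\,dt/t\geq0$.

For (R), write the normalised Riemann map of $\D_u$ as $f(e^{i\vartheta})=\exp\big(u(\vartheta+\varphi)+i(\vartheta+\varphi)\big)$. Then $\varphi=\varphi(\vartheta)$ solves Theodorsen's equation $\varphi=\mathcal H[u\circ(\mathrm{id}+\varphi)]$, where $\mathcal H$ is the conjugation operator. The map $(u,\varphi)\mapsto\varphi-\mathcal H[u\circ(\mathrm{id}+\varphi)]$ is $C^3$ from $C^8\times C^{2,1/2}$ to $C^{2,1/2}$, and its derivative in $\varphi$ at the origin is the identity. By the implicit function theorem, $u\mapsto\log(f/z)\in C^2(\overline\D)$ is $C^3$ near $0\in C^8$. The exterior map is treated by inversion, and \eqref{IL} is a smooth function of these data.
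\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B} and Proposition \ref{loewner}, both $F$ and $I^L$ are comparable to $\T$ on domains with analytic boundary. These domains are dense in $\J$ for smooth convergence, and both energies are continuous by Lemma \ref{local}. This proves \eqref{mainineq}.

Now let $\Omega$ be any Jordan domain, which we may assume to be bounded. If $\partial\Omega_n\to\partial\Omega$ uniformly, the normalised interior and exterior Riemann maps converge locally uniformly. Fatou's lemma in \eqref{IL} gives $I^L(\partial\Omega)\leq\liminf I^L(\partial\Omega_n)$, and hence the lower bound for $\overline F$. If $I^L(\partial\Omega)<\infty$, the analytic curves $f(rS^1)$ converge uniformly to $\partial\Omega$ as $r\to1$, and their Loewner energies converge to $I^L(\partial\Omega)$ (see \cite[Corollary A.4]{TT}, \cite[Section 8]{W2} and \cite[Section 4]{MW}). This gives the upper bound.
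\end{proof}

\section{Appendix}

Here we verify that the two energies of Corollary \ref{Cor} are admissible, and we give examples showing the role of the hypotheses.

\subsection{Two Consequences of Theorem \ref{A}}\label{examples}

\begin{proof}[Proof of Corollary \ref{Cor} \emph{(1)}]
Let $\gamma\subset\C$ be smooth, with unit normal $\nu$. The spectrum of its Neumann-Poincar\'e operator consists of $1$ and the numbers $\pm s_n$, where the $s_n$ are the singular values of $G_\gamma$, and it is M\"obius invariant \cite{Sch,TT}. Taking the trace of the square of this operator gives
\begin{equation}\label{OS}
E(\gamma):=\int_\gamma\int_\gamma\frac{\big((x-y)\cdot\nu_x\big)\big((y-x)\cdot\nu_y\big)}{|x-y|^4}\,|dx|\,|dy|=\pi^2\left(1+2\|G_\gamma\|_{\mathrm{HS}}^2\right).
\end{equation}
Up to normalisation, $E$ is the energy of O'Hara and Solanes \cite{OS}; its relation with $\|G_\gamma\|_{\mathrm{HS}}$ is also used in \cite{Ma}. Property (M) follows from \eqref{OS}. By Taylor's formula, the integrand for $\gamma=\partial\D_u$ is a real-analytic function of $u\in C^2$ with values in $C^0(S^1\times S^1)$, which gives (R).

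For (S), we may assume that $A\cup B$ is bounded. The energy $E$ is a quadratic form in the vector measure $\nu|dx|=-\nabla\mathbf 1_\Omega$. We have $\sum_{i,j}\partial_i\partial_j(x_ix_j|x|^{-4})=2|x|^{-4}$ for $x\neq0$, so integration by parts gives
\[
E(\partial(A\cup B))+E(\partial(A\cap B))-E(\partial A)-E(\partial B)=4\int_{A\setminus B}\int_{B\setminus A}\frac{dA(x)\,dA(y)}{|x-y|^4}.
\]
This proves (S) and shows that $E$ is non-constant. Theorem \ref{A} gives the inequality for smooth curves.

For a general Jordan curve, apply it to $f(rS^1)$, whose Grunsky coefficients are $r^{m+n}b_{mn}$. Then let $r\to1$ and use the lower semicontinuity of $I^L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor} \emph{(2)}]
Let $\Omega\in\J$ be bounded. There is an area-minimising surface $Y=\partial U_\Omega$, where $U_\Omega\subset\Hy^3$ is asymptotic to $\Omega$ \cite{An}. Every such surface is smooth up to $\{x_3=0\}$ \cite{HL,To}. Its slice at height $\e$ is the inward normal graph over $\gamma$ of $\frac12\kappa\e^2+O(\e^3)$, where $\kappa$ is the curvature of $\gamma$ \cite{AM}. We show that $F(\Omega)=-\RA(Y)$ is a non-constant admissible energy. The claim then follows from Theorem \ref{A} and \eqref{RA}.

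\textbf{Step 1.} Properties (M) and (S).

Let $P_\e$ denote hyperbolic perimeter in $\{x_3>\e\}$. Suppose that the slices at height $\e$ of $U_\Omega$ and of a Euclidean-bounded set $U$ differ by a set of Euclidean area $o(\e^2)$. Replacing $U_\Omega$ with $U$ above that height gives
\begin{equation}\label{competitor}
P_\e(U_\Omega)\leq P_\e(U)+o(1).
\end{equation}
In particular, $\RA(Y)$ is the same for all minimisers. By \eqref{RA}, $F$ is a M\"obius-invariant function of the curve $\partial\Omega$.

Let $A$ and $B$ be as in (S), with $A\cup B$ bounded. Near a given point we have, say, $A\subset B$. There, the slice of $U_A\setminus U_B$ has width $O(\e^2)$. At a point of $\partial A$ where the two boundaries are apart, or have the same curvature, this width is $o(\e^2)$. Almost every point of $\partial A$ is of one of these two types. By dominated convergence, \eqref{competitor} applies to $U_A\cup U_B$ as a competitor for $U_{A\cup B}$, and to $U_A\cap U_B$ as a competitor for $U_{A\cap B}$. As in \cite{HT}, the strong subadditivity of the perimeter now gives
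\[
P_\e(U_{A\cup B})+P_\e(U_{A\cap B})\leq P_\e(U_A)+P_\e(U_B)+o(1).
\]
The total boundary lengths on the two sides are equal, so (S) follows from \eqref{RA}.

\textbf{Step 2.} Property (R).

Identify the unit hemisphere with $\Hy^2$, and let $z$ be the restriction of $x_3$ to it. Consider the radial graphs $\log|X|=\widehat u+z^2\varphi$. Here $\widehat u$ is a fixed linear extension of $u\in C^3(S^1)$ which is constant along meridians near the equator, and $\varphi$ lies in the space $C^{2,\alpha}(\Hy^2)$ of functions with bounded hyperbolic H\"older norm.

The hyperbolic shape operator is $x_3$ times the Euclidean one, plus the vertical component of the Euclidean normal times the identity. Both terms are $O(z)$. After division by $z$, the shape operator is a real-analytic function of $(u,\varphi)$ with values in $C^{0,\alpha}(\Hy^2)$. Since $\Delta z=-2z^3$, the derivative of its trace in $\varphi$ at the origin is, up to sign,
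\[
z^{-1}(\Delta-2)(z\varphi)=\Delta\varphi+2\,\nabla\log z\cdot\nabla\varphi-2(1+z^2)\varphi.
\]
This is an isomorphism from $C^{2,\alpha}(\Hy^2)$ onto $C^{0,\alpha}(\Hy^2)$, by the maximum principle and Schauder estimates. So for small $u$ there is a minimal radial graph $Y_u$ which depends analytically on $u$. Its dilates foliate $\Hy^3$, so it is area-minimising. As $z^2$ is integrable on $\Hy^2$, the function $F(\D_u)=2\pi+\frac12\int_{Y_u}|\mathring A|^2$ is analytic. It is non-constant, because $Y_u$ is totally geodesic only if $\partial\D_u$ is a circle.
\end{proof}

\subsection{On the Hypotheses of Theorem \ref{A}}\label{necessity}

The functions $(I^L)^2$ and $\arctan I^L$ satisfy (M) and (R) but are not comparable to $I^L$. So (S) cannot be omitted.

The conformal arc length $\int_\gamma|d\kappa/ds|^{1/2}ds$ is M\"obius invariant and continuous on $\J$, and it satisfies (S) with equality because it is local. Its negative has the same properties and is maximised by circles. So (R) cannot be replaced by continuity.

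Nor is it enough to add that $F$ be minimised by circles and vanish there to second order. Let $dO$ be the M\"obius-invariant measure on the space of circles $O$, let $N(O)=\#(O\cap\partial\Omega)$, and put
\[
F_\circ(\Omega)=\int\Big(\frac{N(O)}2-1\Big)_+dO\geq0.
\]
This is a planar version of the measure of non-trivial spheres of Langevin and O'Hara \cite{LO}. It is finite by the area formula, since small circles meet a smooth curve at most twice. For almost every $O$, the integrand equals $\frac12N(O)-1+\mathbf 1_{O\subset\Omega}+\mathbf 1_{O\subset\Omega^*}$, and each of these terms satisfies (S). Hence $F_\circ$ satisfies (M) and (S).

On the ellipse $\gamma_\e=\{e^{i\vartheta}+\e e^{-i\vartheta}\}$, the equation $|z|^2+\mathrm{Re}(\overline bz)+c=0$ of a circle becomes a polynomial equation of degree $4$ in $e^{i\vartheta}$ with leading coefficient $\e$. If its four roots have modulus $1$, then all its coefficients are $O(\e)$, so that $b=O(\e)$ and $c=-1+O(\e)$. Therefore $0<F_\circ=O(\e^3)$ on these ellipses. On the other hand, the singular values of $G_{\gamma_\e}$ are $\e,\e^2,\dots$, so $I^L(\gamma_\e)\geq12\,\e^2$ by \eqref{det}. This cubic behaviour is what the third derivative in (R) rules out in Step 4 of Proposition \ref{sweep}.

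\end{document}
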